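\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ctt}{\ensuremath{\mathsf{CTT}}}
\newcommand{\gctt}{\ensuremath{\mathsf{GCTT}}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\later}{\mathord{\triangleright}}
\newcommand{\shift}{\mathord{\blacktriangleright}}
\newcommand{\pabs}[1]{\langle #1\rangle\,}
\newcommand{\dsub}{\rightarrowtriangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\comp}{\mathsf{comp}}
\DeclareMathOperator{\fil}{\mathsf{fill}}
\DeclareMathOperator{\Path}{\mathsf{Path}}
\DeclareMathOperator{\Glue}{\mathsf{Glue}}
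\DeclareMathOperator{\glue}{\mathsf{glue}}
\DeclareMathOperator{\unglue}{\mathsf{unglue}}
\DeclareMathOperator{\Equiv}{\mathsf{Equiv}}
\DeclareMathOperator{\eqv}{\mathsf{equiv}}
\DeclareMathOperator{\nxt}{\mathsf{next}}
\DeclareMathOperator{\dfix}{\mathsf{dfix}}

\title{Guarded Cubical Type Theory, Stage by Stage:\\ A Short Proof of Soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarded cubical type theory ($\gctt$) adds later types and guarded fixed points to cubical type
theory ($\ctt$). Birkedal et al.\ proved it sound for presheaves on $\cube\times\omega$, where $\cube$
is the category of cubes. Their proof and its successors construct a model of $\ctt$ afresh, in a
generality that covers this category, and then equip later types with Kan compositions. We give a
shorter proof, which transfers the original cubical set model instead. A type is a tower of cubical
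types joined by maps that preserve composition. Sums, paths and glueing are inherited stage by stage,
because their compositions are algebraic expressions and homomorphisms commute with such expressions.
Function types and the universe take a paragraph each. The later type-former shifts a tower by one
place, so its compositions need no construction.
\end{abstract}

\section{Introduction}

Guarded recursion makes self-referential definitions safe by recording in the types that a recursive
call is used only after a delay~\cite{Nakano}. The delay is a type-former $\later$, and recursion is an
operator of type $(\later A\to A)\to A$. In the standard model, the topos of trees~\cite{ToT}, a type is
a tower of sets $A_0\leftarrow A_1\leftarrow\cdots$, and $\later$ moves the tower up one place and puts a
singleton underneath.

\emph{Cubical type theory} ($\ctt$), due to Cohen et al.~\cite{CCHM}, represents equalities as paths out
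of an interval. It is modelled in cubical sets, the presheaves on a category $\cube$ of cubes. Each
type of that model carries a \emph{composition} operation, which supplies the missing face of an open
box.

Birkedal et al.~\cite{GCTT,GCTTj} combined $\ctt$ with guarded dependent type theory~\cite{GDTT} to obtain
\emph{guarded cubical type theory} ($\gctt$). Their main theorem is that $\gctt$ has a sound
interpretation in presheaves on $\cube\times\omega$. The proof has two substantial parts. The first
rebuilds the model of $\ctt$ in the internal language of a topos; for glueing this takes a
strictification lemma and an internal right adjoint $\forall$. The second constructs compositions for
later types, by commuting $\later$ past products over the interval and over faces, and past identity
types. Subsequent work has generalised both parts~\cite{OP,LOPS,CRS,MV,KMV,AKGB} while keeping to this
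plan.

We prove the same theorem by a different plan. We take as types the towers of types of the cubical set
model whose connecting maps are \emph{homomorphisms} for composition. A shifted tower is evidently
another such tower, which disposes of the second part. For the first part we look at the shape of the
rules of $\ctt$. Composition in a sum, in a path type, and even in a glued type is given by an
expression in the operations of the constituent types, and this expression contains no
$\lambda$-abstraction. Homomorphisms commute with such expressions. So these types can be formed
separately at each stage of the tower, and all their equations are inherited. Only function types and
the universe are not formed stagewise, and both are easy.

Apart from the standard presheaf semantics of dependent types~\cite{Hofmann}, the one result we use is
that ordinary cubical sets model $\ctt$ (Thm.~\ref{thm:cchm}). That result is the common starting point
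of all the work above, and involves neither towers nor guarded recursion. We use no lemma
of~\cite{GCTT,GCTTj} and no theorem about models of $\ctt$ in other toposes.

Sec.~\ref{sec:theory} recalls the rules, Sec.~\ref{sec:semantics} states and proves the theorem, and
Sec.~\ref{sec:conclusion} compares the proof with earlier ones.

\section{Guarded Cubical Type Theory}\label{sec:theory}

Nothing in this section is new. We display the rules whose form matters to the proof.

\subsection{Cubical Type Theory}

By $\ctt$ we mean the theory of~\cite[Secs.~2--7]{CCHM}, with all its judgemental equalities. It has
$\Pi$-types, $\Sigma$-types, natural numbers $\Nat$, path types, glueing, and a Russell-style universe
$\U$. A context may be extended by a name $i:\I$ or restricted by a face formula $\phi:\F$, and
\emph{systems} $[\phi_1\,t_1,\dots,\phi_n\,t_n]$ combine terms or types given on a covering by faces. We
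write $t(i0)$ and $t(i1)$ for $t[0/i]$ and $t[1/i]$, and $a:A[\phi\mapsto u]$ to say that $a:A$ and that
$a=u$ on $\phi$. Composition has the rule
\begin{mathpar}
\inferrule{\Gamma,i:\I\vdash A\\ \Gamma,\psi,i:\I\vdash u:A\\ \Gamma\vdash u_0:A(i0)[\psi\mapsto u(i0)]}
{\Gamma\vdash \comp^i A\,[\psi\mapsto u]\,u_0:A(i1)[\psi\mapsto u(i1)]}
\end{mathpar}
and $\fil^i A\,[\psi\mapsto u]\,u_0$ abbreviates
$\comp^j A[i\wedge j/i]\,[\psi\mapsto u[i\wedge j/i],\,(i=0)\mapsto u_0]\,u_0$.

Composition computes according to the type. In $\Nat$ it commutes with zero and successor. For sums,
paths and products,
\begin{align}
\comp^i\,((x:A)\times B)\,[\psi\mapsto u]\,u_0
  &=\bigl(v(i1),\ \comp^i B[v/x]\,[\psi\mapsto u.2]\,(u_0.2)\bigr),\label{eq:sigma}\\
\comp^i\,(\Path A\,s\,t)\,[\psi\mapsto u]\,u_0
  &=\pabs{j}\comp^i A\,[\psi\mapsto u\,j,\,(j=0)\mapsto s,\,(j=1)\mapsto t]\,(u_0\,j),\label{eq:path}\\
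\bigl(\comp^i\,((x:A)\to B)\,[\psi\mapsto u]\,u_0\bigr)\,a
  &=\comp^i B[v/x]\,[\psi\mapsto u\,v]\,(u_0\,v(i0)),\label{eq:pi}
\end{align}
where $v=\fil^i A\,[\psi\mapsto u.1]\,(u_0.1)$ in~\eqref{eq:sigma}, and
$v=(\fil^i A[1-i/i]\,[\,]\,a)[1-i/i]$ in~\eqref{eq:pi}.

\subparagraph*{Glueing.}
The type $G=\Glue\,[\phi\mapsto(T,w)]\,A$ is formed from a type $A$ and, on $\phi$, a type $T$ and a term
$w:\Equiv T\,A$. An equivalence is a function with contractible fibres. By $\beta$ and $\eta$, therefore,
$w$ amounts to three open terms on $\phi$:
\begin{equation}\label{eq:fck}
x:T\vdash f(x):A,\qquad y:A\vdash c(y):F(y),\qquad y:A,\,z:F(y)\vdash k(y,z):\Path F(y)\,c(y)\,z,
\end{equation}
where $F(y)=(x:T)\times\Path A\,y\,f(x)$. There is a constructor $\glue\,[\phi\mapsto t]\,a:G$, for $t:T$
on $\phi$ and $a:A[\phi\mapsto f(t)]$, and a destructor $\unglue b:A[\phi\mapsto f(b)]$. On $\phi$ we have
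$G=T$ and $\glue\,[\phi\mapsto t]\,a=t$. The $\beta$- and $\eta$-rules are
$\unglue(\glue\,[\phi\mapsto t]\,a)=a$ and $\glue\,[\phi\mapsto b]\,(\unglue b)=b$.

The following is the composition rule of~\cite[Sec.~6.2]{CCHM} with its auxiliary operations unfolded.
Here $\delta=\forall i.\phi$ is the largest face formula below $\phi$ not involving $i$, and a prime
denotes substitution of $1$ for $i$. We shall need to know only \emph{which operations occur}.
\begin{equation}\label{eq:glue}
\begin{aligned}
a&=\comp^i A\,[\psi\mapsto\unglue u]\,(\unglue u_0)\\
v&=\fil^i T\,[\psi\mapsto u]\,u_0&&\text{on }\delta\\
q&=\pabs{j}\comp^i A\,[\psi\vee(j=1)\mapsto f(v)]\,(\unglue u_0)&&\text{on }\delta\\
z&=[\,\delta\ (v',q),\ \ \psi\ (u',\pabs{j}a)\,]&&\text{on }\phi'\wedge(\delta\vee\psi)\\
p&=\comp^j F'(a)\,[\delta\vee\psi\mapsto k'(a,z)\,j]\,c'(a)&&\text{on }\phi'\\
\tilde a&=\comp^j A'\,[\phi'\mapsto p.2\,j,\ \psi\mapsto\unglue u']\,a\\
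\comp^i G\,[\psi\mapsto u]\,u_0&=\glue\,[\phi'\mapsto p.1]\,\tilde a.
\end{aligned}
\end{equation}

\subparagraph*{The universe.}
The universe is closed under the other type-formers. For any type $E$ depending on $i$, a term
$\eqv^i E:\Equiv E(i0)\,E(i1)$ is definable without glueing or the universe~\cite[Sec.~7.1]{CCHM}, and
\begin{equation}\label{eq:univ}
\comp^i\U\,[\psi\mapsto E]\,A=\Glue\,[\psi\mapsto(E(i1),\,\eqv^i E[1-i/i])]\,A.
\end{equation}

\subsection{Later Types and Fixed Points}

$\gctt$~\cite[Sec.~2]{GCTT} adds \emph{delayed substitutions} $\xi:\Gamma\dsub\Gamma'$, starting from the
empty one $\cdot:\Gamma\dsub\cdot$, and the following rules.
\begin{mathpar}
\inferrule{\xi:\Gamma\dsub\Gamma'\\ \Gamma\vdash t:\later\xi.A}{\xi[x\gets t]:\Gamma\dsub\Gamma',x:A}
\and
\inferrule{\xi:\Gamma\dsub\Gamma'\\ \Gamma,\Gamma'\vdash A}{\Gamma\vdash\later\xi.A}
\and
\inferrule{\xi:\Gamma\dsub\Gamma'\\ \Gamma,\Gamma'\vdash A:\U}{\Gamma\vdash\later\xi.A:\U}
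\and
\inferrule{\xi:\Gamma\dsub\Gamma'\\ \Gamma,\Gamma'\vdash t:A}{\Gamma\vdash\nxt\xi.\,t:\later\xi.A}
\and
\inferrule{\Gamma\vdash r:\I\\ \Gamma,x:\later A\vdash t:A}{\Gamma\vdash\dfix^r x.t:\later A}
\end{mathpar}
An empty $\xi$ is omitted. In the equalities below, $\mathsf M\,\xi.Z$ stands either for $\later\xi.Z$,
with $Z$ a type or an element of $\U$, or for $\nxt\xi.\,Z$, with $Z$ a term.
\begin{align}
\mathsf M\,\xi[x\gets t].Z&=\mathsf M\,\xi.Z&&\text{if $Z$ does not depend on $x$}\label{eq:weak}\\
\mathsf M\,\xi[x\gets t,y\gets u]\xi'.Z&=\mathsf M\,\xi[y\gets u,x\gets t]\xi'.Z
  &&\text{if the type of $y$ does not depend on $x$}\label{eq:exch}\\
\mathsf M\,\xi[x\gets\nxt\xi.\,t].Z&=\mathsf M\,\xi.Z[t/x]\label{eq:beta}\\
\nxt\xi[x\gets t].\,x&=t\label{eq:eta}\\
\dfix^1x.t&=\nxt t[\dfix^0x.t/x]\label{eq:dfix}
\end{align}

\section{Semantics}\label{sec:semantics}

The objects of $\cube$ are finite sets of names, and a morphism $J\to I$ is a function from $I$ to the
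free De Morgan algebra $\DM(J)$. Fix a small category $\DD$, and a Grothendieck universe containing
$\cube$ and $\DD$. \emph{Contexts} are presheaves on $\cube\times\DD$. A \emph{family} over $\Gamma$ is a
presheaf on the category of elements of $\Gamma$, and is \emph{small} if its values lie in the chosen
universe. \emph{Terms} are sections of families. This is the usual presheaf category with families,
which interprets $\Pi$, $\Sigma$ and $\Nat$ with all their ordinary rules~\cite{Hofmann}.

The interval and the faces ignore $\DD$: we put $\I(I,d)=\DM(I)$, and let $\F(I,d)$ be the face lattice
on the names $I$.\footnote{In~\cite{GCTT}, $\F$ is the image of $(\cdot=1):\I\to\Omega$. This is the same
object. The map $r\mapsto(r=1)$ is onto the face lattice, and $r$ is classified by the sieve of those
$(f,g)$ for which $f$ makes $(r=1)$ true. That sieve determines the formula, since a formula is the
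join of the irreducible faces below it.} The context $\Gamma,i:\I$ is $\Gamma\times\I$, and $\Gamma,\phi$
is the subpresheaf on which $\phi:\Gamma\to\F$ is true.

Let $A$ be a family over $\Gamma$. A \emph{problem} for $A$ with \emph{parameters} in a context $\Delta$
is a tuple $P=(\rho,\psi,u,u_0)$, where $\rho:\Delta\times\I\to\Gamma$ and $\psi:\Delta\to\F$, and $u,u_0$
are as in the premises of the composition rule for $A\rho$. A \emph{solution} is a term as in its
conclusion. A \emph{composition structure} chooses a solution $\comp(P)$ of every problem, naturally in
$\Delta$; by the Yoneda lemma it suffices to do so for representable $\Delta$. This is just a closed term
of the type $\Phi(\Gamma;A)$ of~\cite[Sec.~3.1]{GCTT}, written out. A \emph{fibrant type} is a family
together with a composition structure, so equations between types include equations between these
structures.

As in~\cite{GCTT}, a \emph{model} is a category with families having an operation for each rule, such
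that the operations commute with substitution and satisfy the judgemental equalities. A model gives a
sound interpretation of the syntax in the usual way~\cite{Hofmann}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every small category $\DD$, presheaves on $\cube\times\DD$ and their fibrant types form a model
of $\ctt$, in which $\U$ classifies the small fibrant types.
\item For $\DD=\omega$ this extends to a model of $\gctt$, in which $(\later A)(I,0)=\{\star\}$ and
$(\later A)(I,n+1)=A(I,n)$ for closed $A$.
\end{enumerate}
\end{theorem}

We start from the cubical set model, of which we shall not need the universe.

\begin{theorem}[{Cohen et al.~\cite[Sec.~8]{CCHM}}]\label{thm:cchm}
Presheaves on $\cube$ and their fibrant types form a model of $\ctt$. The families underlying $\Pi$,
$\Sigma$ and $\Nat$ are the usual presheaf ones, and all type-formers other than $\U$ preserve smallness.
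\end{theorem}

We call the types and operations of this model \emph{cubical}. The proof of Thm.~\ref{thm:main} has three
steps.
\begin{enumerate}
\item We identify fibrant types with diagrams of cubical types and homomorphisms, and transfer $\ctt$
without glueing and the universe.
\item We transfer glueing in the same way, and obtain the universe from it.
\item We take $\DD=\omega$ and interpret $\later$ by shifting.
\end{enumerate}

\subsection{Transferring $\ctt$ Without Glueing and the Universe}

\subparagraph*{Stages.}
A context $\Gamma$ is a diagram of cubical sets $\Gamma_d$, its \emph{stages}, with \emph{restrictions}
$g^*:\Gamma_d\to\Gamma_e$ for $g:e\to d$. A family $A$ over $\Gamma$ consists of families $A_d$ over
$\Gamma_d$, with functorial restrictions $g^*$ lying over those of $\Gamma$. A term consists of sections
$t_d$ such that $g^*t_d=t_e\circ g^*$. All three kinds of context extension are computed stagewise.

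By an \emph{element} of $A$ at stage $d$ we mean a cubical set $X$ of parameters, a map
$\rho:X\to\Gamma_d$, and a section $a$ of $A_d\rho$. Postcomposition gives an element $g^*a$ over
$g^*\rho$ \emph{with the same parameters}. Thus $g^*$ commutes with any change of parameters, such as
substituting for a name or restricting to a face. It leaves elements of $\I$ and $\F$ unchanged. In
particular it sends a problem $P=(\rho,\psi,u,u_0)$ for $A_d$ to the problem
$g^*P=(g^*\rho,\psi,g^*u,g^*u_0)$ for $A_e$.

\begin{lemma}[Fibrant types are diagrams of homomorphisms]\label{lem:stages}
A composition structure on $A$ is the same as a cubical composition structure $\comp_d$ on each $A_d$
such that
\begin{equation}\tag{H}\label{eq:H}
g^*\comp_d(P)=\comp_e(g^*P)\qquad\text{for all $g:e\to d$ and all problems $P$ for $A_d$.}
\end{equation}
Under this correspondence problems for $A$ are solved stagewise.
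\end{lemma}
\begin{proof}
Suppose the $\comp_d$ are given, and let $P$ be a problem for $A$ with stages $P_d$. Then
\[
g^*\comp_d(P_d)=\comp_e(g^*P_d)=\comp_e(P_e\circ g^*)=\comp_e(P_e)\circ g^*.
\]
So the stagewise solutions form a term. It solves $P$, naturally in the parameters.

Conversely, for a cubical set $X$ put $(X\otimes d)(I,e)=X(I)\times\DD(e,d)$. Maps and sections on
$X\otimes d$ correspond by the Yoneda lemma to maps and sections on $X$ at stage $d$. The functor
$-\otimes d$ commutes with $-\times\I$ and with restriction to faces. Hence problems for $A_d$ with
parameters $X$ are problems for $A$ with parameters $X\otimes d$, and likewise for solutions. A
composition structure on $A$ thus gives one on each $A_d$, and its naturality along $X\otimes g$
is~\eqref{eq:H}. The two passages are inverse, because every representable has the form $X\otimes d$.
\end{proof}

The correspondence commutes with substitution in $\Gamma$. From now on we describe a fibrant type by
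giving cubical types and restrictions that satisfy~\eqref{eq:H}.

\subparagraph*{Coherent operations.}
Consider operations on elements that are defined at every stage and commute with change of parameters.
Call such an operation $O$ \emph{coherent} if
\[
g^*O(a_1,\dots,a_n)=O(g^*a_1,\dots,g^*a_n)\qquad\text{for all }g.
\]
The map $\rho$ into the context, which selects the types involved, counts as an argument. For example,
composition in $B[v/x]$ is composition in $B$ with argument $(\rho,v)$. An operation may bind names and
faces, that is, take an argument with parameters $X\times\I$ or $X,\psi$. It may not bind ordinary
variables.

Composition in a fibrant type is coherent, by~\eqref{eq:H}. Substitution into a term,
$(\rho,a)\mapsto t_d(\rho,a)$, is coherent by the definition of a term. Systems are coherent because
$g^*$ commutes with restriction to each face.

\begin{lemma}[Transfer]\label{lem:transfer}\leavevmode
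\begin{enumerate}
\item[(a)] Composites of coherent operations are coherent. In particular, so is $\fil$ in a fibrant type.
\item[(b)] A coherent operation, applied stagewise to terms, gives a term, and this commutes with
substitution. Equations between such terms hold if they hold at each stage.
\item[(c)] If the stages of a family are cubical types whose compositions are all given by one composite
of coherent operations, then the family is a fibrant type.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), move $g^*$ inwards one operation at a time. Binders are no obstacle, since they alter only the
parameters and $g^*$ does not act on those. For (b), we have
$g^*O(t_d)=O(g^*t_d)=O(t_e\circ g^*)=O(t_e)\circ g^*$, and terms are substituted and compared stagewise.
For (c), the compositions are coherent by (a), and this is~\eqref{eq:H}.
\end{proof}

\subparagraph*{Systems.}
The rules for $\I$, $\F$, systems of terms and the boundary of a composition hold because they hold at
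each stage. For systems of types, and later for the universe, we use the familiar fact that types are
local. Write $y$ for the Yoneda embedding.

\begin{lemma}\label{lem:local}
A fibrant type over $\Gamma$ is the same as a choice of a fibrant type $A_\rho$ over $y(I,d)$ for each
$\rho:y(I,d)\to\Gamma$, such that $A_{\rho\sigma}=A_\rho\sigma$ for all maps $\sigma$ between
representables.
\end{lemma}
\begin{proof}
Each fibre and each restriction map of a family lies over some such $\rho$. So does each problem with
representable parameters, since $y(I,d)\times\I\cong y(I\cup\{i\},d)$ for fresh $i$. Take these data from
$A_\rho$. Each axiom concerns one $\rho$ and its restrictions, and so can be checked in $A_\rho$.
\end{proof}

If $\phi_1\vee\dots\vee\phi_n$ is true on $\Gamma$, then each $\rho$ makes some $\phi_m$ true, by the
disjunction property of the face lattice. So compatible fibrant types over the $\Gamma,\phi_m$ extend
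uniquely to $\Gamma$, which interprets systems of types.

\subparagraph*{Sums, paths and numbers.}
For $(x:A)\times B$ and $\Path A\,s\,t$ take as stages the cubical types $(x:A_d)\times B_d$ and
$\Path A_d\,s_d\,t_d$, with respective restrictions
\[
g^*p=\bigl(g^*(p.1),\,g^*(p.2)\bigr),\qquad\qquad g^*p=\pabs{j}g^*(p\,j).
\]
The second has the right endpoints because $s$ and $t$ are terms. By $\beta$ and $\eta$ these restrictions
are functorial, and make pairing, projection, path abstraction and path application coherent. The
right-hand sides of~\eqref{eq:sigma} and~\eqref{eq:path} are then composites of coherent operations. By
Lem.~\ref{lem:transfer} both types are fibrant and satisfy all their rules. They commute with
substitution because their stages and restrictions do.

For $\Nat$ take the cubical $\Nat$ at every stage, with identity restrictions. Composition in a closed type
does not depend on $\rho$, so~\eqref{eq:H} holds, and the composition rules hold stagewise. The underlying
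family is the presheaf $\Nat$, which has its recursor.

\subparagraph*{Products.}
The presheaf product $(x:A)\to B$ is not computed stagewise, as its elements are indexed by morphisms
$(f,g)$ of $\cube\times\DD$. Group these indices according to $g$. An element at stage $d$ over $\rho$ then
becomes a tuple $(w^g)_{g:e\to d}$, where $w^g$ is an element of the cubical product $(x:A_e)\to B_e$ over
$g^*\rho$, and
\begin{equation}\label{eq:nat}
h^*(w^g\,a)=w^{gh}\,(h^*a)
\end{equation}
for all $h:e'\to e$ and all elements $a$ of $A_e$, also after any change of parameters. Restriction is
$(g^*w)^h=w^{gh}$, and application is $w\,a=w^{\mathrm{id}}\,a$.

\begin{lemma}\label{lem:pi}
If $A$ and $B$ are fibrant then so is $(x:A)\to B$, stably under substitution, and~\eqref{eq:pi} holds.
\end{lemma}
\begin{proof}
Solve a problem $(\rho,\psi,u,u_0)$ at stage $d$ componentwise, letting $w^g$ be the cubical solution of
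$(g^*\rho,\psi,u^g,u_0^g)$. By the cubical rule~\eqref{eq:pi},
\[
w^g\,a=\comp^i B_e[v/x]\,[\psi\mapsto u^g\,v]\,(u_0^g\,v(i0)),
\]
where $v$ comes from $a$ by filling in $A_e$. Apply $h^*$. It commutes with composition in $B$ and with
filling in $A$, and~\eqref{eq:nat} holds for $u$ and $u_0$. The result is therefore the corresponding
expression for $w^{gh}\,(h^*a)$, so $w$ satisfies~\eqref{eq:nat}. The boundary condition, naturality in the
parameters and stability under substitution hold componentwise. Condition~\eqref{eq:H} holds because
$g^*$ only reindexes components. Stage $d$ of~\eqref{eq:pi} is the displayed equation for
$g=\mathrm{id}_d$.
\end{proof}

\subsection{Transferring Glueing and Adding the Universe}

\begin{lemma}\label{lem:glue}
The model has glueing, with all its rules.
\end{lemma}
\begin{proof}
Let $\phi$, $T$, $A$ and $w:\Equiv T\,A$ be given, and decompose $w$ into $f,c,k$ as in~\eqref{eq:fck}. The
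types in~\eqref{eq:fck} are built from $T$ and $A$ by sums and paths only, so they are fibrant and are
computed stagewise. Hence $f_d,c_d,k_d$ are the components of a cubical equivalence
$\bar w_d:\Equiv T_d\,A_d$. Put
\[
G_d=\Glue\,[\phi_d\mapsto(T_d,\bar w_d)]\,A_d,\qquad\qquad
g^*b=\glue\,[\phi\mapsto g^*b]\,(g^*\unglue b),
\]
where the inner $g^*b$ is restriction in $T$. The last expression is well formed, since on $\phi$ we have
$g^*\unglue b=g^*f_d(b)=f_e(g^*b)$. On $\phi$ it equals restriction in $T$. The cubical equations for
glueing give
\[
\unglue(g^*b)=g^*\unglue b,\qquad\qquad
g^*(\glue\,[\phi\mapsto t]\,a)=\glue\,[\phi\mapsto g^*t]\,(g^*a).
\]
So $\glue$ and $\unglue$ are coherent, and by $\eta$ the restrictions are functorial.

Now read~\eqref{eq:glue}. Its faces are computed from $\psi$ and the value of $\phi$ at $\rho$, which $g^*$
leaves unchanged. Its operations are composition and filling in the fibrant types $A$, $T$ and $F$;
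substitution into the terms $f$, $c$ and $k$; systems; pairing and projection; path abstraction and
application; and $\glue$ and $\unglue$. All of these are coherent. By Lem.~\ref{lem:transfer}, $G$ is fibrant
and the term equations for glueing hold, including~\eqref{eq:glue}.

On $\phi$ we have $G_d=T_d$ as cubical types, compositions included, and the restrictions agree. So $G=T$
on $\phi$ as fibrant types, by Lem.~\ref{lem:stages}. Finally, $G$ commutes with substitution because its
stages and restrictions do.
\end{proof}

\subparagraph*{The universe.}
Following~\cite{HS,CCHM}, let $\U(I,d)$ be the set of small fibrant types over $y(I,d)$, with substitution
as its presheaf action. By Lem.~\ref{lem:local}, terms of $\U$ over $\Gamma$ correspond naturally to small
fibrant types over $\Gamma$, and we identify the two. Every construction above preserves smallness, so
$\U$ is closed under all of them, with the same equations.

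A problem for $\U$ with parameters $\Delta$ is then a face $\psi$, a small fibrant type $E$ over
$\Delta,\psi,i:\I$, and a small fibrant type $A$ over $\Delta$ equal to $E(i0)$ on $\psi$. The right-hand
side of~\eqref{eq:univ} uses only rules that we have already interpreted. It is a small fibrant type, it
equals $E(i1)$ on $\psi$, and it commutes with substitution in $\Delta$. It therefore \emph{is} a
composition structure on $\U$, for which~\eqref{eq:univ} holds by definition.

\subparagraph*{Summary.}
All rules of $\ctt$ have now been interpreted, which proves the first part of Thm.~\ref{thm:main}.

\subsection{Adding Later Types and Fixed Points}

Let $\DD=\omega$, and write $\eps$ for every restriction from a stage $n+1$ to stage $n$. By
Lem.~\ref{lem:stages}, a fibrant type is a tower $A_0\leftarrow A_1\leftarrow\cdots$ of cubical types and
homomorphisms.

Define $\Gamma^+_n=\Gamma_{n+1}$, and similarly $\sigma^+$ for substitutions. The restrictions form a
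natural map $\eps:\Gamma^+\to\Gamma$. For a fibrant type $B$ over $\Gamma^+$, define a tower over $\Gamma$
by
\[
\shift B\;=\;(\,1\leftarrow B_0\leftarrow B_1\leftarrow\cdots),
\]
where $1$ is the one-element family with its unique composition structure. Every map into $1$ is a
homomorphism, and the other maps are those of $B$. So $\shift B$ is fibrant, and it is small if $B$ is.
Terms of $B$ correspond bijectively to terms of $\shift B$, by
\[
\shift s=(\star,s_0,s_1,\dots),\qquad\qquad t^+=(t_1,t_2,\dots).
\]
Moreover $(\shift Z)\sigma=\shift(Z\sigma^+)$ for types and terms $Z$, and $(t\sigma)^+=t^+\sigma^+$.

\subparagraph*{Delayed substitutions.}
We interpret $\xi:\Gamma\dsub\Gamma'$ as an ordinary substitution
$\hat\xi:\Gamma^+\to(\Gamma,\Gamma')$ whose $\Gamma$-component is $\eps$, and put
\[
\hat{\cdot}=\eps,\qquad
\widehat{\xi[x\gets t]}=(\hat\xi,t^+),\qquad
\later\xi.A=\shift(A\hat\xi),\qquad
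\nxt\xi.\,t=\shift(t\hat\xi).
\]
Thus $\hat\xi=(\eps,t_{(1)}^+,\dots,t_{(m)}^+)$, where $t_{(1)},\dots,t_{(m)}$ are the terms listed in
$\xi$.

\begin{lemma}\label{lem:later}
These operations commute with substitution, and satisfy the typing rules for later types and
equations~\eqref{eq:weak}--\eqref{eq:eta}.
\end{lemma}
\begin{proof}
If $t$ has type $\later\xi.A$ then $t^+$ has type $A\hat\xi$, so the definitions are well typed. The rule
for $\U$ holds because $\shift$ preserves smallness. Stability under substitution follows from the two
identities above and the naturality of $\eps$.

In each of~\eqref{eq:weak}--\eqref{eq:beta}, both sides are $\shift$ of the same type or term.
For~\eqref{eq:weak}, substituting $(\hat\xi,t^+)$ into something independent of $x$ is substituting
$\hat\xi$. For~\eqref{eq:exch}, the two substitutions assign the same terms to the same variables.
For~\eqref{eq:beta}, we have $(\nxt\xi.\,t)^+=t\hat\xi$ and $Z(\hat\xi,t\hat\xi)=(Z[t/x])\hat\xi$. The
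versions in $\U$ are the same equations between small fibrant types. Lastly, \eqref{eq:eta} says that
$\shift(t^+)=t$.
\end{proof}

\begin{lemma}[Fixed points]\label{lem:fix}
For $\Gamma,x:\later A\vdash t:A$ there is exactly one term $s$ of type $\later A$ over $\Gamma$ with
$s=\nxt t[s/x]$.
\end{lemma}
\begin{proof}
Stagewise the equation reads $s_0=\star$ and $s_{n+1}(\rho)=t_n(\eps\rho,s_n(\eps\rho))$. This determines
sections $s_n$ by recursion. They form a term: the condition $\eps s_{n+1}(\rho)=s_n(\eps\rho)$ is trivial
for $n=0$, and inductively
\[
\eps s_{n+2}(\rho)=t_n\bigl(\eps^2\rho,\,\eps s_{n+1}(\eps\rho)\bigr)
=t_n\bigl(\eps^2\rho,\,s_n(\eps^2\rho)\bigr)=s_{n+1}(\eps\rho).\qedhere
\]
\end{proof}

Interpret $\dfix^r x.t$ as this $s$, for every $r$. Then~\eqref{eq:dfix} holds, and $\dfix$ commutes with
substitution by uniqueness.

\subparagraph*{Summary.}
Lems.~\ref{lem:later} and~\ref{lem:fix} cover all the rules that $\gctt$ adds to $\ctt$. For closed $A$ the
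tower $\later A$ is $1\leftarrow A_0\leftarrow A_1\leftarrow\cdots$, as required. This completes the proof of
Thm.~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:conclusion}

We have reproved the soundness of $\gctt$ in presheaves on $\cube\times\omega$, with glueing, the universe
and all judgemental equalities. The proof is simpler than its predecessors in three respects.
\begin{itemize}
\item No boundary computation of the cubical set model is repeated. Sums, paths and glueing are all
handled by the principle that homomorphisms commute with composite operations.
\item Strict glueing, and the agreement of its composition with that of $T$, are inherited from cubical
sets. We need no strictification lemma, no construction of $\forall$ in the new topos, and no internal or
modal language.
\item The fibrancy of $\later\xi.A$ is immediate, for all delayed substitutions at once.
\end{itemize}
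On the way to their theorem, Birkedal et al.\ also model $\ctt$ in any presheaf topos with suitable
structure. Our argument bypasses that axiomatic statement and does not reprove it. It relies on the
interval and the faces being constant in $\DD$.

\subparagraph*{Related work.}
Thm.~\ref{thm:main} is due to Birkedal et al.~\cite{GCTT,GCTTj}, who assume in its first part that $\DD$ has
an initial object. That assumption is already absent from the work of Coquand, Ruch and
Sattler~\cite{CRS}, who obtain the model from the axiomatic construction of Orton and Pitts~\cite{OP}; see
Licata et al.~\cite{LOPS} for universes in that setting.

Coquand, Ruch and Sattler are also the closest to our approach. They observe that a type of their model
has stagewise filling operations which commute with restriction, and Coquand, H\"ofer and
Sattler~\cite{CHS} extend this description to internal categories. Lem.~\ref{lem:stages} is their
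observation, stated for compositions. In those papers it serves to analyse a model whose existence has
been obtained from the axioms. Our contribution is to use it to \emph{construct} the model, through
Lem.~\ref{lem:transfer} and the algebraic form of~\eqref{eq:glue}, and we have not found this route in the
literature. Diagram models had earlier been built from a given model of type theory by
Shulman~\cite{Shulman}, using Reedy fibrations rather than homomorphisms.

The functor $\Gamma\mapsto\Gamma^+$ and the recursion in Lem.~\ref{lem:fix} come from the topos of
trees~\cite{ToT}. Interpreting later types through this left adjoint is the method of Mannaa and
M{\o}gelberg~\cite{MM}, abstracted as dependent right adjoints in~\cite{DRA} and applied to
$\cube\times\omega$ by M{\o}gelberg and Veltri~\cite{MV}. Kristensen et al.~\cite{KMV} and Aagaard et
al.~\cite{AKGB} give general constructions of compositions for such adjoints. These reach other modalities
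that we do not treat, and they build on the axiomatic model of $\ctt$. For $\later$ itself,
Lem.~\ref{lem:stages} makes them unnecessary.

\end{document}
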